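\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\MPS}{Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'{y} and \v{S}kovro\v{n}}

\title{The Threshold for Near-Optimal List Recovery\\
of Random Linear and Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hair and Sahai showed that a random linear code of fixed dimension $d$ and
length $n$ over a large prime field is
$(\alpha,\ell,\frac{1+\varepsilon}{1-\alpha}\ell)$-list recoverable for all
$\ell\le 2^{\delta n/\log n}$. We extend the range to
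$\ell\le 2^{\delta n/d}$, where $\delta$ depends only on $\alpha$ and
$\varepsilon$. The result holds in every characteristic, for all dimensions up
to a constant fraction of $n$, and also for random Reed--Solomon codes. The
exponent has the optimal order for every $d\ge2$. As $d$ and $n/d$ tend to
infinity we also find the leading constant: the threshold is
\[
 \log_2\ell=(1+o(1))\,\frac{2(1-\alpha)\varepsilon}{1+\varepsilon}\cdot\frac nd,
\]
and no linear code does better. The proof rests on a new entropy inequality for
generic projections. The same inequality shows that $\Theta(d\log N)$
projections are necessary and sufficient to determine every $N$-point multiset
in $\mathbb R^d$. This closes a gap left by \MPS{} in 2008.
\end{abstract}

\section{Introduction}

A code $\cC\subseteq\F_q^n$ is \emph{$(\alpha,\ell,L)$-list recoverable} if, for
all lists $S_1,\dots,S_n\subseteq\F_q$ of size at most $\ell$, at most $L$
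codewords $c$ have $c_i\in S_i$ for at least $(1-\alpha)n$ indices $i$. By a
counting argument, a code with enough codewords needs $L$ to be at least about
$\ell/(1-\alpha)$. We ask how large $\ell$ can be if a linear code is to come
within a factor $\kappa>1$ of this bound.

Logarithms are natural unless a base is shown. A \emph{random code} of dimension
$d$ means either of the following, and our results hold for both:
a uniformly random $d$-dimensional subspace of $\F_q^n$, or the Reed--Solomon
code of polynomials of degree less than $d$ on $n$ uniformly random distinct
points of $\F_q$. We assume $d\ge2$, since a one-dimensional code with no zero
coordinate has $L\le\ell/(1-\alpha)$ for every $\ell$.

\subsection{The best previous results}

Hair and Sahai~\cite{HS} proved the following for fixed
$\alpha,\varepsilon\in(0,1)$ and fixed $d$. Over a sufficiently large prime
field, with probability at least $1-\varepsilon$, a random linear code of large
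length $n$ is $(\alpha,\ell,\frac{1+\varepsilon}{1-\alpha}\ell)$-list
recoverable for all $\ell\le2^{\delta n/\log n}$, where
$\delta=\delta(\alpha,\varepsilon,d)>0$. They also showed that every linear code
of dimension at least two fails for $2^{cn}\le\ell\le q$, where
$c=c(\alpha,\varepsilon)$.

Their method comes from discrete tomography. Let $m_d(N)$ be the least number of
linear forms on $\mathbb R^d$ such that every multiset of $N$ points is
determined by its image multisets. \MPS~\cite{MPS} proved
$m_2(N)=O(\log N\log\log N)$. In November 2026, Lester and
S{\o}rensen~\cite{LS} sharpened the lemmas of~\cite{HS} and obtained
$m_d(N)=O(d\log N\log\log N)$. In the other direction, Dym et
al.~\cite[Theorem~5]{DWTLB} showed that $m_d(N)>(d-1)\log_2N$. The upper bounds
of~\cite{HS,LS,MPS} all find spanning trees with disjoint color sets in an
edge-colored graph, and all lose the same factor in that step.

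For constant $\ell$, rate $R$ and gap to capacity $\gamma$, Brakensiek, Chen,
Dhar and Zhang~\cite{BCDZ} showed that random codes over large fields have output
list size $(\ell/(R+\gamma))^{O(1+R/\gamma)}$. They use entropic Brascamp--Lieb
inequalities and a reduction to subspace designs. Our concern is the regime in
which $\ell$ grows, up to exponentially in $n$.

\subsection{New results}

Let $\psi\colon[1,\infty)\to[0,\infty)$ be the function that equals $\log y$ at
integers $y$ and is an affine function of $1/y$ between consecutive integers.
Put
\[
 \theta=(1-\alpha)\psi(\kappa),\qquad D(d,k)=d+6\log(ekd).
\]
For $\kappa=1+\varepsilon\le2$ we have
$\theta=(2\log2)(1-\alpha)\varepsilon/(1+\varepsilon)$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\alpha\in[0,1)$, $\kappa>1$ and $\eta\in(0,1)$. There is a constant
$C=C(\alpha,\kappa,\eta)$ with the following property. Let $d\ge2$, $n\ge Cd$
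and $\ell_0\ge1$ be integers and let $q$ be a prime power, with
\[
 \log\ell_0\le(1-\eta)\,\frac{\theta n}{D(d,3\lceil\kappa\rceil)},
 \qquad q\ge\max\{2n,\ d^2(2\ell_0)^{C\ell_0}\}.
\]
With probability at least $1-2^{-n}$, a random code of dimension $d$ in $\F_q^n$
is $(\alpha,\ell,\frac{\kappa}{1-\alpha}\ell)$-list recoverable simultaneously
for all $1\le\ell\le\ell_0$.
\end{theorem}

Take $\kappa=1+\varepsilon\le 2$ and $\eta=1/2$, and note that $D(d,6)\le12d$.
We get the conclusion of~\cite{HS} for all
\[
 \ell\le2^{\delta n/d},\qquad
 \delta=\frac{(1-\alpha)\varepsilon}{12(1+\varepsilon)}.
\]

\begin{theorem}[Matching converse]\label{thm:converse}
Fix $\alpha,\kappa,\eta$ as above. There is a constant $C$ such that, if
$d\ge2$, $n\ge Cd$,
\[
 \log\ell\ge(1+\eta)\,\frac{\theta n}{d-1}\qquad\text{and}\qquad q\ge C\ell,
\]
then no linear code of dimension $d$ in $\F_q^n$ is
$(\alpha,\ell,\frac{\kappa}{1-\alpha}\ell)$-list recoverable.
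\end{theorem}

So over large fields the threshold for $\log\ell$ is $\Theta(n/d)$, uniformly in
$d\ge2$. It is $(1+o(1))\theta n/d$ when $d\to\infty$ and $n/d\to\infty$, at any
relative speed.

Theorem~\ref{thm:main} follows from an inequality about finite point sets. Call
linear forms $\lambda_1,\dots,\lambda_n$ on $\K^d$ \emph{generic} if one of the
following holds.
\begin{itemize}
\item[(G1)] Their $nd$ coefficients are algebraically independent over the prime
field of $\K$.
\item[(G2)] $\lambda_i(z)=\sum_{j=1}^dx_i^{j-1}z_j$, where $x_1,\dots,x_n$ are
algebraically independent over the prime field.
\end{itemize}
The \emph{weight} of a partition $Z$ of a set of size $b$ is
$w(Z)=\frac1b\sum_{Y\in Z}|Y|\log|Y|$. This is the entropy of a uniformly random
element given the part that contains it.

\begin{theorem}[Projection inequality]\label{thm:proj}
Let $\K$ be any field, let $d,k\ge2$, and let $\lambda_1,\dots,\lambda_n$ be
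generic forms on $\K^d$. Let $A\subseteq\K^d$ be finite and nonempty. For each
$i$, let $Z_i$ be a partition of $A$ into parts of size at most $k$, on each of
which $\lambda_i$ is constant. Then
\[
 \sum_{i=1}^nw(Z_i)\le D(d,k)\log|A|.
\]
\end{theorem}

We record two more consequences. The first removes the factor $\log\log N$
from~\cite{LS,MPS}. The second extends the polynomial list size of~\cite{BCDZ}
from constant to exponentially large $\ell$.

\begin{corollary}\label{cor:tomo}
If $n>D(d,3)\log_2(2N)$, then the images under any $n$ generic forms on
$\mathbb R^d$ determine every multiset of at most $N$ points. In particular,
almost every choice of $n$ forms works. Hence $m_d(N)=\Theta(d\log N)$ for
$d,N\ge2$, and $m_d(N)=(1+o(1))\,d\log_2N$ as $d,N\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:rate}
Fix $\alpha\in[0,1)$ and $0<R<R'<1-\alpha$. There is $c>0$ such that the
following holds for large $n$, for $2\le d\le Rn$, and for $q$ large in terms of
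$n$. With probability at least $1-2^{-n}$, a random code of dimension $d$ is
$(\alpha,\ell,L)$-list recoverable for all $\ell\le2^{cn}$, where
$L=(\ell/(1-\alpha))^{(1-\alpha)/(1-\alpha-R')}$.
\end{corollary}

We do not determine the best constant in the exponent for fixed $d$. Also, as
in~\cite{HS}, our field size is exponential in $\ell\log\ell$.

\subsection{Method}

We do not use spanning trees. Let $X$ be uniform on $A$, and consider case (G2).
Expand $X=\sum_tX_tx_n^t$ as a series in the last variable, and call $t$ the
\emph{level}. The forms $\lambda_1,\dots,\lambda_{n-1}$ act on each level
separately, so induction applies to $X_t$ conditioned on the earlier levels. We
construct a potential, between $0$ and $D(d,k)H(X)$, that drops by at least
$w(Z_n)$ in this step. It has two terms. One drops when the information in $X$
is spread over several levels (Section~\ref{sec:extropy}). The other pays for
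$Z_n$ when the information is concentrated on one level
(Section~\ref{sec:one}).

We take the idea of bounding output lists through the entropy of a random
codeword from~\cite{BCDZ}. The second term of the potential plays the role that
the degree of the Wronskian plays for subspace designs~\cite{GK}. Other borrowed
tools are credited where they appear.

\paragraph{Notation.}
All random variables take finitely many values. $H$ is Shannon entropy and $I$
is mutual information. We write $P(U)$ for the random variable that equals
$P(u)=\Pr[U=u]$ when $U=u$, and define $P(V\mid U)$ likewise. If $\Psi(V)$
depends only on the law of $V$, then $\Psi(V\mid U)$ is the average of $\Psi$
over the conditional laws of $V$ given $U$.

\section{Finding a dominant level}\label{sec:extropy}

For $0<p\le1$ let
\[
 \phi(p)=-\frac{1-p}{p}\log(1-p)=\sum_{m\ge1}\frac{1-p^m}{m(m+1)},
\]
with $\phi(1)=0$. Define
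\[
 J(U)=\E\,\phi(P(U))=-\sum_u(1-P(u))\log(1-P(u)),\qquad
 G(U)=\E[1-P(U)].
\]
The quantity $J$ is the \emph{extropy} of Lad, Sanfilippo and
Agr\`o~\cite{LSA}. The difference $H-J$ also occurs in Vontobel's work on the
Bethe permanent~\cite{Von}. The first lemma is known, and we include a proof.

\begin{lemma}\label{lem:JH}
$0\le J(U)\le H(U)$.
\end{lemma}

\begin{proof}
Clearly $J\ge0$. Write $1-P(u)=\sum_{v\ne u}P(v)$ and exchange the sums to get
\[
 J(U)=-\sum_vP(v)\log\prod_{u\ne v}(1-P(u)).
\]
The product is at least $1-\sum_{u\ne v}P(u)=P(v)$.
\end{proof}

\begin{lemma}\label{lem:two}
$J(U)+J(V\mid U)-J(U,V)\ge\min\{G(U)/3,\ G(V\mid U)/2\}$.
\end{lemma}

\begin{proof}
For $p,p'\in(0,1]$ we claim that
\begin{equation}\label{eq:phi}
 \phi(p)+\phi(p')-\phi(pp')
 =\sum_{m\ge1}\frac{(1-p^m)(1-p'^m)}{m(m+1)}\ge\min\{1-p,\,1-p'\}.
\end{equation}
Let $y=\max\{p,p'\}$. We may assume $y<1$. The sum is at least
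\[
 2\phi(y)-\phi(y^2)
 =\frac{1-y}{y^2}\bigl[(1+y)\log(1+y)+(1-y)\log(1-y)\bigr].
\]
The bracket and its derivative vanish at $0$, and its second derivative is
$2/(1-y^2)\ge2$. So the bracket is at least $y^2$, which proves~\eqref{eq:phi}.

Put $g_u=1-\sum_vP(v\mid u)^2$, so that $G(V\mid U)=\sum_uP(u)g_u$. For every
$v$ we have $g_u\le1-P(v\mid u)^2\le2(1-P(v\mid u))$. Apply~\eqref{eq:phi} with
$p=P(U)$ and $p'=P(V\mid U)$, and take expectations:
\[
 J(U)+J(V\mid U)-J(U,V)\ge\sum_uP(u)\min\{1-P(u),\ g_u/2\}.
\]
If every minimum equals $g_u/2$, the sum is $G(V\mid U)/2$. Otherwise some $u$
has $1-P(u)<g_u/2\le1/2$. Its term alone is
$P(u)(1-P(u))\ge(1-P(u)^2)/3\ge G(U)/3$.
\end{proof}

The next lemma says that if extropy nearly obeys the chain rule along a
sequence, then all terms but one are nearly determined by their predecessors.

\begin{lemma}\label{lem:level}
Let $X=(X_0,\dots,X_T)$, let $p_t=P(X_t\mid X_{<t})$, and let
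\[
 \Gamma=\sum_{t=0}^TJ(X_t\mid X_{<t})-J(X).
\]
There is a nonrandom index $\tau\in\{0,\dots,T\}$ such that
$\E\bigl[1-\prod_{t\ne\tau}p_t\bigr]\le5\Gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, $\phi(pp')\le\phi(p)+\phi(p')$. Apply this to the products
$\prod_{t\le s}p_t=P(X_{\le s})$ and
$\prod_{t>s}p_t=P(X_{>s}\mid X_{\le s})$, and then use Lemma~\ref{lem:two}. For
each $0\le s\le T$ we get
\[
 \Gamma\ge J(X_{\le s})+J(X_{>s}\mid X_{\le s})-J(X)
 \ge\min\{G(X_{\le s})/3,\ G(X_{>s}\mid X_{\le s})/2\}\ge0.
\]
Let $\tau$ be the least $s\ge0$ with $G(X_{>s}\mid X_{\le s})\le2\Gamma$. It
exists because $s=T$ qualifies. Then $G(X_{<\tau})\le3\Gamma$: this is trivial
if $\tau=0$, and otherwise follows from the display with $s=\tau-1$. Since
$1-yz\le(1-y)+(1-z)$ on $[0,1]^2$,
\[
 \E\Bigl[1-\prod_{t\ne\tau}p_t\Bigr]
 \le G(X_{<\tau})+G(X_{>\tau}\mid X_{\le\tau})\le5\Gamma.\qedhere
\]
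\end{proof}

\section{Paying for one linear form}\label{sec:one}

Fix $d,k\ge2$ and put $M=\log(ekd)$. Let $\pi_j$ be the projection onto the
first $j$ coordinates. For a random vector $X$ with $d$ coordinates, define
\[
 \Phi(X)=\sum_{j=1}^{d-1}H(\pi_jX),\qquad
 \Psi(X)=\frac d{d-1}\,\Phi(X)+6M\bigl(H(X)-J(X)\bigr).
\]
By Lemma~\ref{lem:JH},
\begin{equation}\label{eq:range}
 0\le\Psi(X)\le D(d,k)\,H(X).
\end{equation}
We identify a partition of a probability space with the random variable that
names the part containing the outcome.

\begin{lemma}\label{lem:step}
Let $F$ be a field, let $c_1,\dots,c_d\in F$ be nonzero, and let
$\lambda(z)=\sum_{j=1}^dc_jx^{j-1}z_j$ for $z\in F[[x]]^d$. Let $\Omega$ be a
finite set with the uniform measure, and let $X\colon\Omega\to F[[x]]^d$. Write
$X=\sum_{t\ge0}X_tx^t$ with $X_t\in F^d$. Take $T$ so large that any two
distinct values of any one coordinate of $X$ differ modulo $x^{T+1}$. Let $Z$ be
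a partition of $\Omega$ into parts of size at most $k$, on each of which
$\lambda(X)$ is constant. Then
\[
 H(X\mid Z)\le\Psi(X)-\sum_{t=0}^T\Psi(X_t\mid X_{<t}).
\]
\end{lemma}

\begin{proof}
The sequence $(X_0,\dots,X_T)$ determines $X$. Take $p_t$, $\Gamma$ and $\tau$
from Lemma~\ref{lem:level}, and put
$\Delta=\Phi(X)-\sum_t\Phi(X_t\mid X_{<t})$. By the chain rule for $H$, the
inequality to be proved is
\begin{equation}\label{eq:goal}
 H(X\mid Z)\le\frac d{d-1}\,\Delta+6M\Gamma.
\end{equation}

Let $X_{t,j}$ be the $j$th coordinate of $X_t$, and define
\[
 f_{t,j}=P\bigl(X_{t,j}\mid\pi_jX_{<t},\,\pi_{j-1}X_t\bigr),\qquad
 r=\prod_{t\ne\tau}p_t,\qquad
 \Lambda=\prod_{\tau<t\le T}\frac{\prod_{j=1}^df_{t,j}}{p_t}.
\]
These are positive functions of $X$, so we can evaluate them at any point $a$ of
$S=X(\Omega)$. The conditioning in $f_{t,j}$ is on the entries $(t',j')\ne(t,j)$
with $t'\le t$ and $j'\le j$. These entries precede $(t,j)$ whether we read the
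array level by level or coordinate by coordinate. We use both orders to prove
three claims:
\begin{itemize}
\item[(a)] $\E\Lambda\le1$.
\item[(b)] $\sum_{a\in S:\,\lambda(a)=y}r(a)\Lambda(a)\le1$ for every
$y\in F[[x]]$.
\item[(c)] $\E\log(1/\Lambda)\le\Delta$.
\end{itemize}

We need the following form of Kraft's inequality, which is immediate by
induction on depth. Suppose the edges of a finite rooted tree have nonnegative
weights, and the weights from each vertex to its children sum to at most $1$.
Then the products of the weights along the root-to-leaf paths sum to at most
$1$.

\smallskip\noindent\emph{Proof of (a).}
We have
\[
 \E\Lambda=\sum_{a\in S}\Pr[X_{\le\tau}=a_{\le\tau}]
 \prod_{t>\tau}\prod_jf_{t,j}(a).
\]
Fix $a_{\le\tau}$ and read the remaining entries by increasing $t$, and for each
$t$ by increasing $j$. In the resulting tree of prefixes, give the entry $(t,j)$
weight $f_{t,j}$. Kraft's inequality shows that the double products sum to at
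most $1$. Now sum over $a_{\le\tau}$.

\smallskip\noindent\emph{Proof of (b).}
Here
\[
 r(a)\Lambda(a)=\Pr[X_{<\tau}=a_{<\tau}]\prod_{t>\tau}\prod_jf_{t,j}(a).
\]
Fix $a_{<\tau}$, and consider the points $a\in S$ with this prefix and with
$\lambda(a)=y$. Read their entries with $\tau\le t\le T$ by increasing $j$, and
for each $j$ by increasing $t$. We claim that the entry $a_{\tau,j}$ is forced
when we reach it. Indeed, the coefficient of $x^{\tau+j-1}$ in $y$ is
\[
 \sum_{i<j}c_i\,a_{\tau+j-i,\,i}\;+\;c_j\,a_{\tau,j}\;+\;
 \sum_{i>j}c_i\,a_{\tau+j-i,\,i},
\]
where entries at negative levels are zero. For $i<j$, coordinate $i$ is known
through level $T$, so it is known completely by the choice of $T$. For $i>j$,
the entry has level below $\tau$ and is fixed. Since $c_j\ne0$, this determines
$a_{\tau,j}$. Give these forced entries weight $1$, and give the entries with
$t>\tau$ weight $f_{t,j}$. By Kraft's inequality the double products again sum
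to at most $1$. Now sum over $a_{<\tau}$.

\smallskip\noindent\emph{Proof of (c).}
Since $H(X_t\mid X_{<t})=\sum_jH(X_{t,j}\mid X_{<t},\pi_{j-1}X_t)$, we have
\begin{align*}
 \E\log(1/\Lambda)
 &=\sum_{t>\tau}\sum_{j=1}^d
   I\bigl(X_{t,j};X_{<t}\mid\pi_jX_{<t},\,\pi_{j-1}X_t\bigr)\\
 &\le\sum_{j=1}^d\sum_{t=0}^TI\bigl(\pi_jX_t;X_{<t}\mid\pi_jX_{<t}\bigr)
 =\sum_{j=1}^d\Bigl(H(\pi_jX)-\sum_{t=0}^TH(\pi_jX_t\mid X_{<t})\Bigr).
\end{align*}
The inequality uses the chain rule and nonnegativity for mutual information. The
term $j=d$ vanishes, and the others sum to $\Delta$.

\smallskip\noindent\emph{Proof of \eqref{eq:goal}.}
Let $v=P(X\mid Z)$. The measure is uniform and the parts have size at most $k$,
so $v\ge1/k$. Let $\rho(y)=y-1-\log y\ge0$. We claim that, at every point of
$\Omega$,
\begin{equation}\label{eq:pointwise}
 \log\frac1v\le\Bigl(\frac{r\Lambda}v-1\Bigr)
 +\Bigl(\log\frac1\Lambda+\frac{\rho(\Lambda)}{d-1}\Bigr)
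 +\min\Bigl\{\log\frac1r,\ M\Bigr\}.
\end{equation}
If the minimum is $\log(1/r)$, this follows from $\rho(r\Lambda/v)\ge0$ and
$\rho(\Lambda)\ge0$. Suppose the minimum is $M$. The first bracket is at least
$-1$. The second is a convex function of $\Lambda$ that is minimized at
$\Lambda=d$, so it is at least $-\log d$. The right side is therefore at least
$M-1-\log d=\log k\ge\log(1/v)$.

Take expectations in~\eqref{eq:pointwise}. The left side gives $H(X\mid Z)$. The
first bracket has expectation at most $0$, because (b) gives
\[
 \E\frac{r\Lambda}v=\sum_{Y\in Z}\Pr[Y]\sum_{a\in X(Y)}r(a)\Lambda(a)\le1.
\]
By (a) and (c), $\E\rho(\Lambda)\le\Delta$. So the second bracket has
expectation at most $\frac d{d-1}\Delta$. Finally, $-\log$ is convex on
$[e^{-M},1]$ and $e^{-M}\le1/6$, so for $0<r\le1$,
\[
 \min\{\log(1/r),M\}\le\frac{M}{1-e^{-M}}\,(1-r)\le\frac65M(1-r).
\]
By Lemma~\ref{lem:level}, this has expectation at most $6M\Gamma$.
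\end{proof}

\section{Proof of the projection inequality}

\begin{proposition}\label{prop:induct}
Let $F$ be a field, let $x_1,\dots,x_n$ be indeterminates, and let
$\lambda_i(z)=\sum_{j=1}^dc_{ij}x_i^{j-1}z_j$ with all $c_{ij}\in F$ nonzero.
Let $\Omega$ be a finite set with the uniform measure, and let
$X\colon\Omega\to F(x_1,\dots,x_n)^d$ be any map. For each $i$, let $Z_i$ be a
partition of $\Omega$ into parts of size at most $k$, on each of which
$\lambda_i(X)$ is constant. Then $\sum_{i=1}^nH(X\mid Z_i)\le\Psi(X)$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=0$ is~\eqref{eq:range}. For $n\ge1$, put
$F'=F(x_1,\dots,x_{n-1})$ and embed $F'(x_n)$ in the field of Laurent series
$F'((x_n))$. Multiplying $X$ by a power of $x_n$ changes neither the hypotheses
nor either side of the conclusion. So we may assume $X=\sum_{t\ge0}X_tx_n^t$
with $X_t\in(F')^d$. Choose $T$ as in Lemma~\ref{lem:step}.

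For $i<n$ the coefficients of $\lambda_i$ lie in $F'$, so
$\lambda_i(X)=\sum_t\lambda_i(X_t)x_n^t$. Hence every $\lambda_i(X_t)$ is
constant on the parts of $Z_i$. Fix $t$ and a value of $X_{<t}$, and let
$\Omega'\subseteq\Omega$ be the set where that value is taken. The conditional
measure on $\Omega'$ is uniform, and the restrictions of the $Z_i$ to $\Omega'$
have parts of size at most $k$. So the induction hypothesis applies to $X_t$ on
$\Omega'$. Averaging over the value of $X_{<t}$ gives
\[
 \sum_{i<n}H(X_t\mid X_{<t},Z_i)\le\Psi(X_t\mid X_{<t}).
\]
Summing over $t$ gives
$\sum_{i<n}H(X\mid Z_i)\le\sum_{t=0}^T\Psi(X_t\mid X_{<t})$. Now add the
inequality of Lemma~\ref{lem:step} for $\lambda_n$ and $Z_n$, over the field
$F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Assume $n\ge1$, and let $\K_0\subseteq\K$ be the field generated by the
coefficients of the forms. It is infinite, so some $\K_0$-linear map
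$\K\to\K_0$ is injective on the finite set of coordinates of points of $A$.
Applied coordinatewise, this map keeps the points distinct and commutes with
each $\lambda_i$. So we may assume $\K=\K_0$.

In case (G2) we are now in the setting of Proposition~\ref{prop:induct}, with
$F$ the prime field and $c_{ij}=1$. In case (G1), obtain $F$ by adjoining
indeterminates $c_{ij}$ to the prime field. The elements $c_{ij}x_i^{j-1}$ are
algebraically independent over the prime field. Sending the coefficients of the
forms to these elements embeds $\K$ in $F(x_1,\dots,x_n)$, so the proposition
applies again.

In both cases take $\Omega=A$ and let $X$ be the inclusion map. Then
$H(X\mid Z_i)=w(Z_i)$ and $H(X)=\log|A|$. The theorem follows
from~\eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tomo}]
Suppose two different multisets of at most $N$ points have the same images. Let
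$A$ be the set of points where their multiplicities differ, so that
$1\le|A|\le2N$. The differences of multiplicities sum to zero on each fiber of
$\lambda_i$. So each nonempty fiber in $A$ has at least two points, and can be
split into parts of size $2$ or $3$. This gives a partition $Z_i$ with
$w(Z_i)\ge\log2$. Theorem~\ref{thm:proj} yields $n\log2\le D(d,3)\log(2N)$, a
contradiction. Almost every choice of real forms satisfies (G1). The statements
about $m_d(N)$ follow together with the bound $m_d(N)>(d-1)\log_2N$
of~\cite{DWTLB}.
\end{proof}

\section{Random codes over finite fields}

We transfer Theorem~\ref{thm:proj} to $\F_q$ by a union bound over patterns of
agreements, as in~\cite{HS,LMS}. To keep $n$ and $d$ out of the exponent of the
field size, we allow a few coordinates to behave nongenerically. This idea comes
from work on list decoding of random Reed--Solomon codes~\cite{AGL,GZ}. We
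implement it with the footprint bound (see~\cite{GH}).

\begin{lemma}\label{lem:footprint}
Let a finite set of variables be divided into $n$ blocks, and let $1\le s\le n$.
For each $I\subseteq[n]$ with $|I|<s$, let $Q_I$ be a nonzero polynomial over
$\F_q$ of total degree at most $h$ that involves no variable from the blocks in
$I$. The probability that all the $Q_I$ vanish at a uniformly random point is at
most $(h/q)^s$.
\end{lemma}

\begin{proof}
Fix a monomial order, and let $\mu_I$ be the exponent vector of the leading
monomial of $Q_I$. Call an exponent vector $\nu$ with entries in
$\{0,\dots,q-1\}$ \emph{reduced} if for every $I$ some variable $y$ has
$\nu(y)<\mu_I(y)$. Division by the $Q_I$ and the polynomials $y^q-y$ shows that
the monomials with reduced exponents span all functions on the common zero set.
So the number of common zeros is at most the number of reduced vectors. It
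suffices to bound the probability that a uniformly random $\nu$ is reduced.

If $\nu$ is reduced, we can choose variables $y_1,\dots,y_s$ in turn with
$\nu(y_j)<\mu_{I_j}(y_j)$, where $I_j$ is the set of blocks containing
$y_1,\dots,y_{j-1}$. These variables are distinct, since $Q_{I_j}$ avoids the
blocks in $I_j$. So a given sequence satisfies these inequalities with
probability at most $\prod_j(\mu_{I_j}(y_j)/q)$. Sum over $y_s$, then over
$y_{s-1}$, and so on, using $\sum_y\mu_I(y)\le h$ each time.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $2\le d\le n$, $1\le s\le n$ and $k,B\ge2$ be integers, and let
\[
 q\ge\max\{2n,\ d^2B\,(4B^{B+1})^{n/s}\}.
\]
With probability at least $1-2^{-n}$, a random code $\cC\subseteq\F_q^n$ of
dimension $d$ has the following property. Let $A\subseteq\cC$ with
$1\le|A|\le B$. Let $Z_1,\dots,Z_n$ be partitions of $A$ into parts of size at
most $k$, such that codewords in the same part of $Z_i$ agree at coordinate $i$.
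Then
\begin{equation}\label{eq:finite}
 \sum_{i=1}^nw(Z_i)\le D(d,k)\log|A|+(s-1)\log k.
\end{equation}
\end{proposition}

\begin{proof}
Each coordinate form $\lambda_i$ is specified by a block of parameters, namely
its $d$ coefficients or its evaluation point. First choose all parameters
independently and uniformly from $\F_q$.

A \emph{bad pattern} consists of an integer $b\le B$ and partitions
$Z_1,\dots,Z_n$ of $[b]$, with parts of size at most $k$, that
violate~\eqref{eq:finite} with $|A|=b$. There are at most $B^{Bn+1}$ bad
patterns. A pattern is \emph{realized} if there are distinct vectors
$a_1,\dots,a_b$ such that
\begin{equation}\label{eq:system}
 \lambda_i(a_u-a_v)=0\quad\text{whenever $u$ and $v$ lie in one part of $Z_i$.}
\end{equation}

Fix a bad pattern and a set $I\subseteq[n]$ with $|I|<s$. Since
$w(Z_i)\le\log k$, we have $\sum_{i\notin I}w(Z_i)>D(d,k)\log b$. Regard the
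parameters as indeterminates, and let $W$ be the matrix of the
equations~\eqref{eq:system} with $i\notin I$, over the field of rational
functions in the parameters. By Theorem~\ref{thm:proj}, every vector in $\ker W$
has $a_u=a_v$ for some $u\ne v$. A vector space over an infinite field is not a
finite union of proper subspaces, so one pair $u\ne v$ works for the whole
kernel. Thus appending the $d$ equations $a_u=a_v$ gives a matrix $W'$ with the
same rank $r$ as $W$.

Let $Q_I$ be a nonzero $r\times r$ minor of $W$. It avoids the blocks in $I$,
and its degree is at most $(d-1)db\le d^2B$. At a parameter point where
$Q_I\ne0$, the rank of $W$ is at least $r$ and the rank of $W'$ is at most $r$.
There the two kernels coincide, so the pattern is not realized. By
Lemma~\ref{lem:footprint}, the probability that some bad pattern is realized is
at most
\[
 B^{Bn+1}(d^2B/q)^s\le B^{Bn+1}(4B^{B+1})^{-n}\le4^{-n}.
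\]

To obtain a random code, condition on the $n\times d$ coefficient matrix having
rank $d$, or on the evaluation points being distinct. Each successive column
avoids the span of the earlier columns with probability at least $1/2$. Likewise
each successive point avoids the earlier points with probability at least $1/2$.
So either event has probability at least $2^{-n}$, and the conditional failure
probability is at most $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lceil\kappa\rceil-1\ge1$ and $k=3(m+1)$. Let $y\mapsto\sigma y-\mu$ be
the affine function that agrees with $y\log y$ at $m$ and $m+1$. Explicitly,
\[
 \sigma=\log(m+1)+m\log(1+1/m)\le\log k,\qquad \mu=m(m+1)\log(1+1/m)>0.
\]
Then $\psi(\kappa)=\sigma-\mu/\kappa$. By convexity, $j\log j\ge\sigma j-\mu$
for every positive integer $j$.

Set $\zeta=\eta\theta/(2\log k)\in(0,1)$, $s=\lceil\zeta n\rceil$ and
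$B=\lfloor\kappa\ell_0/(1-\alpha)\rfloor+1$. Then $B\le c_0\ell_0$, where
$c_0=1+\kappa/(1-\alpha)$. For large $C$ we have
$B(4B^{B+1})^{1/\zeta}\le(2\ell_0)^{C\ell_0}$, so
Proposition~\ref{prop:finite} applies. Assume its conclusion holds. Since
$D(d,k)=O_\kappa(d)$ and $n\ge Cd$, for large $C$ we also have
$D(d,k)\log c_0\le\eta\theta n/2$. The right side of~\eqref{eq:finite} is then at
most
\begin{equation}\label{eq:budget}
 D(d,k)\log\ell_0+D(d,k)\log c_0+\zeta n\log k\le\theta n.
\end{equation}

Suppose list recovery fails for lists $S_1,\dots,S_n$ of size at most
$\ell\le\ell_0$. Take a set $A$ of
$b=\lfloor\kappa\ell/(1-\alpha)\rfloor+1\le B$ codewords that each agree with
the lists in at least $(1-\alpha)n$ coordinates. Let $b_i$ count those whose
$i$th symbol lies in $S_i$, so that $\sum_ib_i\ge(1-\alpha)nb$.

To define $Z_i$, group $A$ by the $i$th symbol, and split each group into parts
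of size $k$ and at most one smaller part. A part of size $k$ contributes
$k\log k\ge\sigma k$ to $b\,w(Z_i)$. A smaller part of size $j$ contributes at
least $\sigma j-\mu$. Counting only the at most $\ell$ groups whose symbols lie
in $S_i$, we get $b\,w(Z_i)\ge\sigma b_i-\mu\ell$. Since
$\ell/b<(1-\alpha)/\kappa$,
\[
 \sum_iw(Z_i)\ge n\Bigl(\sigma(1-\alpha)-\frac{\mu\ell}b\Bigr)
 >n(1-\alpha)\Bigl(\sigma-\frac\mu\kappa\Bigr)=\theta n.
\]
This contradicts~\eqref{eq:finite} and~\eqref{eq:budget}.
\end{proof}

The proof uses only the total agreement of the $b$ codewords, so it also gives
the average-radius form of list recovery.

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Apply Proposition~\ref{prop:finite} with $s=1$ and
$k=B=\lfloor e^{(R'-R)n/7}\rfloor$. For large $n$ we have $D(d,k)\le R'n$. If
$c$ is small and $n$ is large, then $b=\lfloor L\rfloor+1\le B$ for all
$\ell\le2^{cn}$. Suppose that $b$ codewords each agree with some lists of size
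at most $\ell$ in at least $(1-\alpha)n$ coordinates. Let $Z_i$ group them by
their $i$th symbol. Over all $i$, at most $n\ell$ parts correspond to listed
symbols, and their total size is at least $(1-\alpha)nb\ge n\ell$. Convexity of
$y\log y$ gives
\[
 (1-\alpha)n\log\frac{(1-\alpha)b}\ell\le\sum_iw(Z_i)\le R'n\log b.
\]
This rearranges to $b\le L$, a contradiction.
\end{proof}

\section{The matching converse}

Boxes spanned by codewords that vanish on blocks of coordinates are a standard
obstruction; see~\cite{CZ,DWTLB,HS,MPS}. To reach the constant $\theta$, we take
a union of many boxes, mix two side lengths, and shift the blocks cyclically so
that all lists are used equally.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By continuity, choose $\kappa'>\kappa$ with
$\psi(\kappa')<(1+\eta)\psi(\kappa)$. By the definition of $\psi$, there are an
integer $m\ge1$ and a number $u\in[0,1]$ with
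\[
 \frac1{\kappa'}=\frac{1-u}m+\frac u{m+1},\qquad
 \psi(\kappa')=(1-u)\log m+u\log(m+1).
\]
Let $\cC$ be a linear code of dimension $d$. Divide the coordinates into
$N=\lceil n/(d-1)\rceil$ blocks of size at most $d-1$, indexed by
$\mathbb Z/N\mathbb Z$. For each block $g$, choose a nonzero codeword $v_g$ that
vanishes on it. Below, $o(1)$ refers to $N\to\infty$ and is uniform in
$d$, $\ell$ and $q$. Note that $N\ge C$.

Put $N_1=N-\lfloor\alpha n/(d-1)\rfloor=(1-\alpha+o(1))N$. Choose side lengths
$h_1,\dots,h_{N_1}$, of which $\lfloor uN_1\rfloor$ equal $m+1$ and the rest
equal $m$. Let $V=\prod_th_t$ and $\beta=\sum_t1/h_t$. Then
\[
 \log V=\bigl((1-\alpha)\psi(\kappa')+o(1)\bigr)N,\qquad
 \frac N\beta=\frac{\kappa'}{1-\alpha}+o(1).
\]
Since $\log\ell\ge(1+\eta)\theta(N-1)$, the choice of $\kappa'$ gives
$NV=o(\ell)$.

For each $g\in\mathbb Z/N\mathbb Z$, form $\nu=\lfloor\ell/(V\beta)\rfloor$
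boxes. Each is an indexed family of $V$ codewords
\[
 z+\sum_{t=1}^{N_1}y_{t,a_t}\,v_{g+t},\qquad
 (a_1,\dots,a_{N_1})\in[h_1]\times\dots\times[h_{N_1}].
\]
Here $z\in\cC$ and the scalars $y_{t,a}\in\F_q$ are independent and uniform, and
are chosen afresh for each box. At a coordinate in block $g+t$, the symbol does
not depend on $a_t$, so the box takes at most $V/h_t$ values there. Put these
values into the list at that coordinate. For a given block and a given $t$ there
is exactly one such $g$. So each list receives at most $\nu V\beta\le\ell$
symbols. Each codeword of each box agrees with the lists outside $N-N_1$ blocks,
and these blocks contain at most $\alpha n$ coordinates.

Because $NV=o(\ell)$, the number of indexed codewords is
\[
 b=\nu NV=\Bigl(\frac{\kappa'}{1-\alpha}+o(1)\Bigr)\ell.
\]
Two of them with different indices coincide with probability at most $1/q$. So
for some outcome there are at least $b-b^2/(2q)\ge b\,(1-b/(2C\ell))$ distinct
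codewords. For large $C$ this exceeds $\kappa\ell/(1-\alpha)$.
\end{proof}

\end{document}
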